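# Cones of arbitrary localic relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van der Schaaf constructed an adjunction with identity counit between conic frames and localic relations whose two projections are open. We remove the openness hypothesis. The cones of an arbitrary localic relation send opens to sublocales, and we axiomatise exactly the pairs of maps that occur. The relations with prescribed cones form an explicit interval. The fixed points of the resulting adjunction are the intersections of two fibrewise closed sublocales, one for each projection; this answers a question that was open even for open cones. We also show that cones defined on all sublocales admit no such adjunction, and that they determine all relations on $X$ exactly when every sublocale of $X\times X$ is spatial.

## 1. Introduction

For a locale $X$, let $\mathcal OX$ be its frame of opens and $\mathcal SX$ its coframe of sublocales. We identify opens with open sublocales. We write $0$ for the empty sublocale and $C^c$ for the complement of a complemented sublocale $C$.

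A *relation* is a sublocale $R\subseteq X\times Y$. Its *full cones* are given by the images
$$
{\uparrow_R}A=\pi_2[R\cap(A\times Y)],\qquad {\downarrow_R}B=\pi_1[R\cap(X\times B)]\qquad(A\in\mathcal SX,\ B\in\mathcal SY).
$$
Its *cones* are the restrictions ${\uparrow_R}:\mathcal OX\to\mathcal SY$ and ${\downarrow_R}:\mathcal OY\to\mathcal SX$.

The category $\mathbf{rLoc}$ has objects $(X,R)$ with $R\subseteq X\times X$. Its morphisms $(X,R)\to(X',R')$ are the locale maps $f$ with $R\subseteq(f\times f)^{-1}R'$.

### Previous results

A relation has *open cones* if both of its projections are open maps. A *conic frame* is a frame with two join-preserving endomaps $\vartriangle,\triangledown$ satisfying
$$
U\cap\triangledown V\subseteq\triangledown({\vartriangle}U\cap V),\qquad {\vartriangle}U\cap V\subseteq{\vartriangle}(U\cap\triangledown V).\tag{P}
$$

The main theorem of van der Schaaf [S1, Theorem 8.3] is an adjunction with identity counit between open cone relations and the opposite of the category of conic frames. The same paper shows that the unit is strongly dense, and that weakly closed open cone relations and kernel pairs of open maps are fixed points. The sequel [S2, Theorem 4.23] gives a version with one cone, for relations with one open projection.

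To my knowledge these are the best previous results. The questions left open in [S1] include the characterisation of the fixed points (§9), the extension to non-open cones (§12.1), and whether full cones determine a relation (§12.1).

### New results

The inequalities (P) make no sense when the cones are defined on opens but take non-open values. We replace them as follows.

**Definition.** A *conic pair* from $X$ to $Y$ is a pair of join-preserving maps ${\vartriangle}:\mathcal OX\to\mathcal SY$ and $\triangledown:\mathcal OY\to\mathcal SX$ such that, for all $U,U'\in\mathcal OX$ and $V,V'\in\mathcal OY$,
$$
{\vartriangle}U\cap V\subseteq V'\ \Longrightarrow\ U\cap\triangledown V\subseteq\triangledown V',\tag{P1}
$$
$$
U\cap\triangledown V\subseteq U'\ \Longrightarrow\ {\vartriangle}U\cap V\subseteq{\vartriangle}U'.\tag{P2}
$$

Let $\mathbf{cLoc}$ be the category of locales $X$ equipped with a conic pair from $X$ to $X$. A morphism is a locale map $f:X\to X'$ such that ${\vartriangle}f^{-1}U\subseteq f^{-1}{\vartriangle'}U$ and $\triangledown f^{-1}U\subseteq f^{-1}\triangledown'U$ for all $U\in\mathcal OX'$.

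Let $\nu_R$ be the nucleus of $R$. Following Johnstone [J2], an inclusion $R\subseteq Q$ of relations is *fibrewise dense over $X$* if $\nu_R(U\times Y)=\nu_Q(U\times Y)$ for all $U\in\mathcal OX$. The largest such $Q$ is the *fibrewise closure* $\mathrm{cl}_1R$, and $R$ is *fibrewise closed over $X$* if $R=\mathrm{cl}_1R$. The closure $\mathrm{cl}_2R$ over $Y$ is defined symmetrically.

**Theorem A.** *Let $X,Y$ be arbitrary locales.*

1. *A pair $({\vartriangle},\triangledown)$ is the pair of cones of a relation $R\subseteq X\times Y$ if and only if it is a conic pair.*

2. *For a conic pair, the relations with these cones are exactly those with $R_{\min}\subseteq R\subseteq R_{\max}$. Here*
$$
R_{\max}=\bigcap_{V\in\mathcal OY}\big((\triangledown V\times Y)\vee(X\times V^c)\big)\ \cap\bigcap_{U\in\mathcal OX}\big((U^c\times Y)\vee(X\times{\vartriangle}U)\big),
$$
*and $R_{\min}$ is the least sublocale whose nucleus fixes all the following joins of open rectangles, for $U\in\mathcal OX$ and $V\in\mathcal OY$:*
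$$
\sigma(U)=\bigvee\{U'\times V':U'\cap\triangledown V'\subseteq U\},\qquad \tau(V)=\bigvee\{U'\times V':{\vartriangle}U'\cap V'\subseteq V\}.
$$

3. *The functor $\mathsf{cone}:\mathbf{rLoc}\to\mathbf{cLoc}$ has the right adjoint $\mathsf{rel}(X,{\vartriangle},\triangledown)=(X,R_{\max})$, with identity counit.*

4. *The largest relation with the same cones as $R$ is $\widehat R=\mathrm{cl}_1R\cap\mathrm{cl}_2R$. The unit $R\subseteq\widehat R$ is fibrewise dense over both factors. A relation is a fixed point ($R=\widehat R$) if and only if it is the intersection of a sublocale fibrewise closed over the first factor with one fibrewise closed over the second.*

5. *On open cone relations and open-valued pairs, the adjunction restricts to that of* [S1].

The second theorem concerns enlarging the domain of the cones. A sublocale is *locally closed* if it has the form $U\cap V^c$ with $U,V$ open. Let $\mathcal LX$ be the set of these.

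**Theorem B.**

1. *Two maps ${\vartriangle},\triangledown:\mathcal LX\to\mathcal SX$ are the restrictions of the full cones of a relation on $X$ if and only if*
$$
{\vartriangle}C\cap D=0\iff C\cap\triangledown D=0\qquad(C,D\in\mathcal LX).
$$
*Such pairs give a second adjunction on $\mathbf{rLoc}$ with identity counit. Its unit adds no points to a relation.*

2. *There is no such adjunction for full cones. Specifically, there is a relation $Q$ on $\mathbb R$ such that the relations whose full cones lie below those of $Q$ have no largest member.*

3. *For a locale $X$ the following are equivalent:*
   - *(i) relations on $X$ are determined by their full cones;*
   - *(ii) they are determined by the restrictions of their full cones to $\mathcal LX$;*
   - *(iii) every sublocale of $X\times X$ is spatial.*

   *A Hausdorff space satisfies these conditions if and only if it is scattered.*

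The condition in B(1) has the form of Jónsson–Tarski conjugacy [JT]. Section 5 also answers the questions of [S1] about composition, interpolation and the causal relation of a spacetime.

Sections 2–4, which prove Theorem A, use neither excluded middle nor choice. Sections 5 and 6 are classical.

## 2. Preliminaries

Locally closed sublocales are complemented. They are stable under binary intersections, binary products and preimages. Two sublocales are *disjoint* if their intersection is $0$. We use the following standard facts [J1, Chapter II; PP].

**(F1)** Every sublocale is the intersection of the complements of the locally closed sublocales disjoint from it. Thus $A\subseteq B$ if and only if every locally closed sublocale disjoint from $B$ is disjoint from $A$.

**(F2)** For complemented $C$, we have $A\cap C=0$ if and only if $A\subseteq C^c$. Hence a complemented sublocale is disjoint from a join if and only if it is disjoint from each term. Also, an arbitrary sublocale is disjoint from a join of *opens* if and only if it is disjoint from each term.

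**(F3)** Image $f[-]$ is left adjoint to preimage $f^{-1}$. Preimage preserves intersections and finite joins, and hence complements. So for complemented $C$, we have $f[A]\cap C=0$ if and only if $A\cap f^{-1}C=0$.

**(F4)** The *dissolution* $X_d$ is the locale with frame $(\mathcal SX)^{\mathrm{op}}$. The frame map $U\mapsto U^c$ defines a locale map $\delta:X_d\to X$. For $C\in\mathcal LX$, the preimage $\delta^{-1}C$ is the open sublocale of $X_d$ given by the element $C^c$ of this frame.

**(F5)** A *C-ideal* is a down-set in $\mathcal OX\times\mathcal OY$ that is closed under arbitrary joins in each variable separately. The map $W\mapsto\{(U,V):U\times V\subseteq W\}$ is a bijection from $\mathcal O(X\times Y)$ to the set of C-ideals.

Let $C,D$ be locally closed and $A,B$ arbitrary. By (F3),
$$
C\cap{\downarrow_R}B=0\iff R\cap(C\times B)=0,\qquad {\uparrow_R}A\cap D=0\iff R\cap(A\times D)=0.\tag{1}
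$$

For open $U,V$ we have
$$
\pi_1[R\cap(U\times V)]=U\cap{\downarrow_R}V.\tag{2}
$$
Indeed, each side is disjoint from $C\in\mathcal LX$ exactly when $R\cap((C\cap U)\times V)=0$, so (F1) applies.

Finally, $\nu_R(W)$ is the largest open $W'$ with $R\cap W'\subseteq W$. Applying (1) with $C=U'\cap U^c$ gives, for open $U,U',V$,
$$
U'\times V\subseteq\nu_R(U\times Y)\iff U'\cap{\downarrow_R}V\subseteq U.\tag{3}
$$

## 3. One cone

For any function $\triangledown:\mathcal OY\to\mathcal SX$, put
$$
K(\triangledown)=\bigcap_{V\in\mathcal OY}\big((\triangledown V\times Y)\vee(X\times V^c)\big).
$$
Let $M(\triangledown)$ be the least sublocale of $X\times Y$ whose nucleus fixes every $\sigma(U)$. It exists because intersection of sublocales is intersection of the fixed sets of their nuclei. Define $K({\vartriangle})$ and $M({\vartriangle})$ symmetrically.

The following proposition recasts known ideas. The upper bound is closely related to Jibladze and Johnstone's description of fibrewise closed nuclei [JJ] and, for open-valued $\triangledown$, to the Bunge–Funk description of the lower powerlocale [BF]. The lower bound is the fibrewise form of Isbell's least dense sublocale [I, J2, C]. We give a direct proof.

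**Proposition 1.**

- (a) *$R\subseteq K(\triangledown)$ if and only if ${\downarrow_R}V\subseteq\triangledown V$ for all open $V$.*
- (b) *If $\triangledown$ preserves joins, then $K(\triangledown)$ has down cone $\triangledown$. A relation $R$ has down cone $\triangledown$ if and only if $M(\triangledown)\subseteq R\subseteq K(\triangledown)$.*
- (c) *The down cone of every relation $R$ preserves joins, and $\mathrm{cl}_1R=K({\downarrow_R})$.*

*Proof.* (a) We have $R\subseteq(\triangledown V\times Y)\vee(X\times V^c)$ if and only if $R\cap(X\times V)\subseteq\pi_1^{-1}\triangledown V$. By adjointness, this says ${\downarrow_R}V\subseteq\triangledown V$.

(b) Consider
$$
I=\{(A,V)\in(\mathcal SX)^{\mathrm{op}}\times\mathcal OY:\ \triangledown V\subseteq A\}.
$$
This is a down-set. It is closed under joins in the first variable, which are intersections of sublocales. It is closed under joins in the second variable because $\triangledown$ preserves joins. By (F5) it defines an open of $X_d\times Y$.

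Let $Z$ be the closed complement of this open, and put $R_0=(\delta\times\mathrm{id})[Z]$. For $C\in\mathcal LX$ and open $V$, facts (F3)–(F5) give
$$
R_0\cap(C\times V)=0\iff Z\cap(\delta^{-1}C\times V)=0\iff(C^c,V)\in I\iff C\cap\triangledown V=0.
$$
By (1) and (F1), $R_0$ has down cone $\triangledown$. By (a), $K=K(\triangledown)$ contains $R_0$ and has down cone at most $\triangledown$. So $K$ has down cone $\triangledown$.

Next, (3) and (F1) show that for any relations $R,Q$,
$$
R,Q\text{ have the same down cone}\iff\nu_R(U\times Y)=\nu_Q(U\times Y)\text{ for all }U\in\mathcal OX.\tag{4}
$$
By (3) we also have $\nu_K(U\times Y)=\sigma(U)$.

Any relation with down cone $\triangledown$ lies in $K$, by (a). If $R\subseteq K$, then $\nu_R\nu_K=\nu_R$, so $\nu_R(U\times Y)=\nu_R(\sigma(U))$. By (4), such an $R$ has down cone $\triangledown$ exactly when $\nu_R$ fixes every $\sigma(U)$. This means $M(\triangledown)\subseteq R$.

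(c) By (1) and (F2), a locally closed $C$ is disjoint from ${\downarrow_R}\bigvee V_i$ if and only if $R\cap(C\times V_i)=0$ for all $i$. This holds if and only if $C$ is disjoint from $\bigvee{\downarrow_R}V_i$. So the down cone preserves joins, by (F1). The formula for $\mathrm{cl}_1R$ now follows from (b) and (4). ∎

## 4. Proof of Theorem A

Proposition 1 realises each cone separately. The following lemma allows us to realise both by the same relation.

**Lemma 2.** *If $\triangledown$ preserves joins and* (P1) *holds, then $M(\triangledown)\subseteq K({\vartriangle})$.*

*Proof.* By the symmetric form of Proposition 1(a), together with (F1) and (1), it suffices to prove
$$
M(\triangledown)\cap(U\times D)=0
$$
whenever $U$ is open, $D$ is locally closed and ${\vartriangle}U\cap D=0$.

Fix such $U$ and $D$. Write $D=V_0\cap V_1^c$ with $V_0,V_1$ open, so that ${\vartriangle}U\cap V_0\subseteq V_1$. Put
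$$
K=K(\triangledown),\qquad Q=K\cap(U\times D)^c.
$$
We show that $Q$ still has down cone $\triangledown$. Proposition 1(b) then gives $M(\triangledown)\subseteq Q$, as required.

Clearly ${\downarrow_Q}V\subseteq\triangledown V$ for each open $V$. For the reverse inclusion, let $C\in\mathcal LX$ be disjoint from ${\downarrow_Q}V$, and put $T=K\cap(C\times V)$. By (1), $Q\cap(C\times V)=0$, so
$$
T\subseteq U\times D.
$$
In particular $T$ is disjoint from $X\times V_1$. Since $K$ has down cone $\triangledown$, (1) turns this into
$$
C\cap\triangledown(V\cap V_1)=0.
$$
Applying (P1) to ${\vartriangle}U\cap(V\cap V_0)\subseteq V\cap V_1$ gives
$$
U\cap\triangledown(V\cap V_0)\subseteq\triangledown(V\cap V_1).
$$
Therefore $(C\cap U)\cap\triangledown(V\cap V_0)=0$. By (1), this says $T\cap(U\times V_0)=0$. But $T\subseteq U\times V_0$, so $T=0$.

By (1) again, $C\cap\triangledown V=0$. Now (F1) gives $\triangledown V\subseteq{\downarrow_Q}V$. ∎

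**Parts 1 and 2.** The cones of a relation $R$ preserve joins, by Proposition 1(c) and symmetry. Suppose ${\uparrow_R}U\cap V\subseteq V'$. By (1), $R$ is disjoint from $U\times(V\cap V'^c)$, so
$$
R\cap(U\times V)\subseteq R\cap(X\times V').
$$
Taking images under $\pi_1$ and using (2) gives (P1). The proof of (P2) is symmetric.

Conversely, let $({\vartriangle},\triangledown)$ be a conic pair. By Proposition 1(b) and its symmetric form, $R$ has these cones if and only if
$$
R_{\min}=M(\triangledown)\vee M({\vartriangle})\ \subseteq\ R\ \subseteq\ K(\triangledown)\cap K({\vartriangle})=R_{\max}.
$$
Proposition 1(b) gives $M(\triangledown)\subseteq K(\triangledown)$ and $M({\vartriangle})\subseteq K({\vartriangle})$. Lemma 2 and its symmetric form give $M(\triangledown)\subseteq K({\vartriangle})$ and $M({\vartriangle})\subseteq K(\triangledown)$. Hence $R_{\min}\subseteq R_{\max}$, and the pair is realised.

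**Part 3.** Let $f:X\to X'$ be a locale map and $({\vartriangle'},\triangledown')$ a conic pair on $X'$. By (F3),
$$
(f\times f)^{-1}K(\triangledown')=\bigcap_{V\in\mathcal OX'}\big((f^{-1}\triangledown'V\times X)\vee(X\times(f^{-1}V)^c)\big).
$$
As in Proposition 1(a), this contains $R$ if and only if ${\downarrow_R}f^{-1}V\subseteq f^{-1}\triangledown'V$ for all $V$. Combined with the symmetric statement, this gives an equality of sets of locale maps:
$$
\mathbf{rLoc}\big((X,R),\mathsf{rel}(X',{\vartriangle'},\triangledown')\big)=\mathbf{cLoc}\big(\mathsf{cone}(X,R),(X',{\vartriangle'},\triangledown')\big).\tag{5}
$$

Let $\mathsf{cone}$ and $\mathsf{rel}$ act as the identity on underlying maps. A morphism into $(X',R')$ is also a morphism into $\mathsf{rel}\,\mathsf{cone}(X',R')$, so (5) shows that $\mathsf{cone}$ is a functor. By Part 2, $\mathsf{cone}\,\mathsf{rel}$ is the identity on objects, so (5) shows that $\mathsf{rel}$ is a functor. Thus (5) is an adjunction with identity counit.

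**Part 4.** By Part 2 and Proposition 1(c),
$$
\widehat R=K({\downarrow_R})\cap K({\uparrow_R})=\mathrm{cl}_1R\cap\mathrm{cl}_2R.
$$
Fibrewise density of $R\subseteq\widehat R$ follows from (4) and its symmetric form.

By Proposition 1, each $\mathrm{cl}_i$ is monotone and idempotent. So a fixed point is an intersection of the stated kind. Conversely, if $R=R_1\cap R_2$ with $R_i=\mathrm{cl}_iR_i$, then $\mathrm{cl}_iR\subseteq R_i$, and hence $\widehat R=R$.

**Part 5.** A locale map is open exactly when it sends open sublocales to open sublocales. Opens of $R$ are joins of sublocales $R\cap(U\times V)$, and images preserve joins. So by (2), the projection $R\to X$ is open exactly when the down cone is open-valued. The same holds for the other projection and the up cone.

For open-valued pairs, (P1) and (P2) imply (P): take $V'={\vartriangle}U\cap V$ and $U'=U\cap\triangledown V$. The converse follows from monotonicity. The morphisms and the functor $\mathsf{cone}$ are then those of [S1]. So is $\mathsf{rel}$, since in both settings it gives the largest open cone relation with the prescribed cones. ∎

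**Remarks.**

(a) Fibrewise density implies strong density, because the opens pulled back from the terminal locale have the form $U\times Y$. So every weakly closed relation is a fixed point, with no openness assumption.

(b) By (1) and (F1), two relations have the same cones exactly when they are disjoint from the same rectangles with one side open and the other locally closed. So the fixed points are also exactly the intersections of complements of such rectangles. In particular, the pullback of any two maps $f:X\to Z$ and $g:Y\to Z$ is a fixed point, since it equals
$$
\bigcap_{W\in\mathcal OZ}\big(f^{-1}W\times g^{-1}(W^c)\big)^c\cap\big(f^{-1}(W^c)\times g^{-1}W\big)^c.
$$
This covers all graphs and all kernel pairs.

(c) The proof of (5) used no axioms on $({\vartriangle'},\triangledown')$. So the adjunction extends to arbitrary pairs of functions $\mathcal OX\to\mathcal SX$. Its counit then selects the largest conic pair below the given pair, a form of the "parallel interior" proposed in [S1, §12.4].

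(d) Using only $\triangledown$, Proposition 1 and the proof of (5) extend the one-sided adjunction of [S2] to all relations.

## 5. A pointwise test and two applications

For a set-theoretic relation $R$ on a space $X$, write $\mathsf LR$ for the induced localic relation. Put
$$
D(R)=\{(x,y):\ y\in\overline{R(x)}\ \text{ and }\ x\in\overline{R^{-1}(y)}\}.
$$
Then $R\subseteq D(R)\subseteq\overline R$.

**Corollary 3.** *Let $X$ be a Polish space or a finite $T_0$ space, and let $R$ be a set-theoretic relation on $X$ with open cones. Then $\widehat{\mathsf LR}=\mathsf LD(R)$. Moreover, $\mathsf LR$ is a fixed point if and only if $R=D(R)$.*

*Proof.* Such spaces are sober and have countably presented frames, and every countably presented locale is spatial (Fourman–Grayson; see [H]).

The cones ${\vartriangle},\triangledown$ of $\mathsf LR$ are the set-theoretic ones [S1, §4.2]. By Theorem A(2), $\widehat{\mathsf LR}$ is obtained from $X\times X$ by imposing the inequalities
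$$
X\times V\le\triangledown V\times X,\qquad U\times X\le X\times{\vartriangle}U.
$$
By monotonicity, it suffices to take $U,V$ in a countable base. So $\widehat{\mathsf LR}$ is countably presented, and hence spatial.

A point $(x,y)$ satisfies the first family of inequalities exactly when every neighbourhood of $y$ meets $R(x)$. The second family is symmetric. So the set of points is $D(R)$. Finally, singletons in $X\times X$ are locally closed, so distinct subsets induce distinct sublocales. ∎

**Composition and interpolation.** In [S1, §10] it is asked whether fixed points are closed under composition. It is also left open whether a fixed point whose cones satisfy ${\vartriangle}\le{\vartriangle}^2$ and $\triangledown\le\triangledown^2$ must satisfy $R\subseteq R\circ R$. Both answers are negative.

Let $A=\{a_0,a_1\}$ and $B=\{b_0,b_1\}$ be Sierpiński spaces with open points $a_1$ and $b_1$. Let $X$ be the topological sum of $A$, $B$ and two isolated points $m,n$. Put
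$$
R=\big(\{a_1,m\}\times(B\cup\{m\})\big)\ \cup\ \big((A\cup\{n\})\times\{b_1,n\}\big)\ \cup\ (A\times B).
$$
This set is open, so it has open cones. Its closure adds only $(a_0,m)$ and $(n,b_0)$. Neither pair lies in $D(R)$, because $m$ and $n$ are isolated. So $R$ is a fixed point.

On finite $T_0$ spaces, localic and set-theoretic composition agree. Only $m$ and $n$ can be intermediate points, so $R\circ R$ is the union of the first two rectangles:
$$
R\circ R=R\setminus\{(a_0,b_0)\}.
$$
This set contains $(a_1,b_0)$ and $(a_0,b_1)$. Every open containing $a_0$ contains $a_1$, and every open containing $b_0$ contains $b_1$. Hence $R\circ R$ has the same cones as $R$. So $R\circ R$ is not a fixed point, and the cones of $R$ are idempotent although $R\not\subseteq R\circ R$.

**Spacetimes.** The causal relation $J$ of a spacetime has open cones, and [S1, §9.2] asks whether it is always a fixed point. By Corollary 3, it is one exactly when $J=D(J)$.

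The relation $D(J)$ is Minguzzi's $D^+$, and a spacetime is *reflecting* exactly when $D(J)=\overline J$ [M1, M2]. Consequently, $J$ is closed if and only if the spacetime is reflecting and $J$ is a fixed point.

For a counterexample, remove the origin from the Minkowski plane, and take $p=(-1,-1)$ and $q=(1,1)$. Then $(p,q)\notin J$. Moving $q$ slightly to the future, or $p$ slightly to the past, gives a timelike segment that misses the origin. So $(p,q)\in D(J)$, and $J$ is not a fixed point.

## 6. Proof of Theorem B

We use three further standard facts [I, PP].

- Every locale $A$ has a least dense sublocale $\mathfrak bA$. It is Boolean, and it is nonzero if $A$ is.
- Every sublocale of a Boolean locale is open in it and is Boolean.
- A product of two nonzero locales is nonzero.

A *rectangle* now means a product of two arbitrary sublocales. By (1) and (F1), relations that meet the same rectangles have the same full cones. We write $\Delta_A$ for the image of $A$ under the diagonal.

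### Part 1

Necessity follows from (1). Conversely, suppose the stated condition holds, and write $C\perp D$ for ${\vartriangle}C\cap D=0$. The two equivalent forms of $C\perp D$ show that it is preserved when $C$ or $D$ shrinks.

Let $I$ be the set of pairs $(A,B)$ of sublocales such that $C\perp D$ for all $C,D\in\mathcal LX$ with $C\cap A=0$ and $D\cap B=0$. By (F1), each of the following is equivalent to $(A,B)\in I$:

- ${\vartriangle}C\subseteq B$ for every $C\in\mathcal LX$ disjoint from $A$;
- $\triangledown D\subseteq A$ for every $D\in\mathcal LX$ disjoint from $B$.

So $I$ is a C-ideal in $\mathcal OX_d\times\mathcal OX_d$. Moreover $(C^c,D^c)\in I$ if and only if $C\perp D$.

Let $R_0$ be the image under $\delta\times\delta$ of the closed complement of the open defined by $I$. As in Proposition 1(b), $R_0\cap(C\times D)=0$ if and only if $C\perp D$. Thus $R_0$ realises ${\vartriangle}$ and $\triangledown$. The largest relation realising them is therefore
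$$
H=\bigcap_{C\perp D}(C\times D)^c.
$$

Define morphisms of such pairs as in $\mathbf{cLoc}$, with locally closed arguments. Let $f:X'\to X$ be a locale map and $R$ a relation on $X'$. Then $R\subseteq(f\times f)^{-1}H$ if and only if $R\cap(f^{-1}C\times f^{-1}D)=0$ whenever $C\perp D$. By (1), (F1) and (F3), this is equivalent to ${\uparrow_R}f^{-1}C\subseteq f^{-1}{\vartriangle}C$ for all $C$. It is equally equivalent to the corresponding condition on $\triangledown$. This is the analogue of (5), and the adjunction follows as before.

To see that the unit adds no points, it suffices to prove the following.

$(*)$ *A point $(p,q)$ lies in $R$ if and only if $R$ meets every rectangle with locally closed sides that contains $(p,q)$.*

One direction is clear. Suppose $(p,q)\notin R$. By (F1), the point lies in some $W\cap F$ disjoint from $R$, with $W$ open and $F$ closed. An open rectangle that misses $(p,q)$ is disjoint from $\overline{\{p\}}\times\overline{\{q\}}$, so this product lies in $F$. Choose an open rectangle $U\times V\subseteq W$ containing $(p,q)$. Then
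$$
(U\cap\overline{\{p\}})\times(V\cap\overline{\{q\}})
$$
contains $(p,q)$ and is disjoint from $R$. ∎

### Part 2

The localic product $\mathbb R\times\mathbb R$ is the ordinary plane. Let $\Delta$ be its diagonal. Choose Cantor sets $N_n\subseteq\mathbb R$ of diameter at most $1/n$ whose union is dense. Put
$$
Q=\bigvee_{n\ge1}\big((N_n\times N_n)\cap\Delta^c\big),\qquad B_n=\mathfrak bN_n,\qquad B=\mathfrak b\mathbb R.
$$

*Each $Q\vee\Delta_{B_n}$ has the same full cones as $Q$.* Suppose a rectangle $A\times A'$ meets $\Delta_{B_n}$. Then $E=A\cap A'\cap B_n$ is a nonzero Boolean locale. It has no points, because $N_n$ has no isolated points. So $E$ contains disjoint nonzero sublocales $E_1,E_2$. The nonzero product $E_1\times E_2$ lies in $N_n\times N_n$ and is disjoint from $\Delta$. It therefore lies in $Q\cap(A\times A')$. Thus $Q$ and $Q\vee\Delta_{B_n}$ meet the same rectangles.

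*We have ${\uparrow_Q}B=0$.* Let $W_k=\{(x,y):|x-y|>1/k\}$. Then
$$
Q\subseteq W_k^c\vee\big((N_1\cup\dots\cup N_k)\times\mathbb R\big).
$$
The sublocale $B$ is disjoint from every closed nowhere dense set. So $Q\cap(B\times\mathbb R)$ is disjoint from every $W_k$, and hence from $\bigvee_kW_k=\Delta^c$. Since $Q\subseteq\Delta^c$, we get $Q\cap(B\times\mathbb R)=0$.

Now suppose $R$ were the largest relation with full cones below those of $Q$. It would contain every $\Delta_{B_n}$. The join $\bigvee_n B_n$ is dense, so it contains $B$. Since images preserve joins, $R\supseteq\Delta_B$. Then ${\uparrow_R}B\supseteq B\neq0$, contradicting ${\uparrow_Q}B=0$. ∎

### Part 3

By (1) and $(*)$, the cones on $\mathcal LX$ determine the points of a relation. So (iii) implies (ii). Clearly (ii) implies (i). Now assume (i).

*Step 1. For each nonzero Boolean $S\subseteq X\times X$, there is a nonzero rectangle $P$ in which $S\cap P$ is dense.*

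Let $G$ be the open complement of the closure of $S$. The relations $G$ and $G\vee S$ differ. By (i), some rectangle $P_0$ meets $S$ and is disjoint from $G$.

As $S$ is Boolean, $S\cap P_0=S\cap W$ for some open $W$. Choose an open rectangle $W'\subseteq W$ that meets $S$, and put $P=P_0\cap W'$. Then $S\cap P=S\cap W'\neq0$. If an open $O$ is disjoint from $S\cap P$, then $O\cap W'\subseteq G$, so $O\cap P=0$. This proves density.

*Step 2. Every nonzero Boolean $B\subseteq X$ has a point.*

Apply Step 1 to $S=\Delta_B$, obtaining $P=A\times A'$. Then $S\cap P=\Delta_E$, where $E=B\cap A\cap A'\ne0$.

If opens $U,U'$ both meet $E$, then $U\times U'$ meets $E\times E\subseteq P$. By density it meets $\Delta_E$, so $E\cap U\cap U'\ne0$. Thus the Boolean frame $\mathcal OE$ has no two disjoint nonzero elements. Hence $E$ is a point.

*Step 3. Every nonzero Boolean $S\subseteq X\times X$ has a point.*

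Take $P=A\times A'$ from Step 1. By Step 2, $\mathfrak bA$ has a point $p$. Write $\{p\}=\mathfrak bA\cap U$ with $U$ open. Every open that meets $A\cap U$ also meets $\mathfrak bA\cap U$, and so contains $p$. Choose $q$ and $U'$ for $A'$ in the same way.

Put $P'=(A\cap U)\times(A'\cap U')$. Every open rectangle meeting $P'$ contains $(p,q)$, so this point is dense in $P'$. The sublocale $S\cap P'$ is also dense in $P'$, because $P'$ is open in $P$. Both therefore contain $\mathfrak bP'\neq0$. Hence $(p,q)\in S$.

*Step 4. Every $R\subseteq X\times X$ is spatial.*

Applying Step 3 to least dense sublocales shows that every nonzero sublocale of $X\times X$ has a point. Let $R_0$ be the join of the points of $R$. If a locally closed $E$ is disjoint from $R_0$, then $R\cap E$ has no points, so it is $0$. By (F1), $R=R_0$. This proves (iii).

Finally, let $X$ be a Hausdorff space. If it is not scattered, it has a nonempty closed subspace $F$ without isolated points. Then $\Delta_{\mathfrak bF}$ is nonzero and has no points, so (iii) fails.

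Suppose $X$ is scattered, and let $S\neq0$ be a sublocale of $X\times X$. The closure of $\pi_1[S]$ has an isolated point $p$, isolated by an open $U$. Then $S\cap(U\times X)$ is nonzero and lies in $\{p\}\times X$. Repeating this in the second coordinate produces a point of $S$. The argument of Step 4 now gives (iii). ∎
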